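\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\mult}{mult}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}

\begin{document}

\title[Multisecant lines and almost maximal regularity]
{Multisecant lines of smooth varieties \\ of almost maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

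\begin{abstract}
We prove, in every dimension, an asymptotic form of a conjecture of Bertin:
\emph{if a smooth variety of degree $d$ has Castelnuovo--Mumford regularity at least $d-d^{3/4}$, then a single line accounts for this regularity up to an error $O(\sqrt d)$.}
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset \PP^r$ be a smooth, irreducible and non-degenerate variety of dimension $n$, codimension $e\ge 2$ and degree $d$. For a line $L\subset \PP^r$ set
$$
\ell(L):=\begin{cases} \deg (X\cap L) & \text{if } L\nsubseteq X,\\ K_X\cdot L+n+2 & \text{if } L\subset X.\end{cases}
$$
In both cases $\ell(L)$ counts the points absorbed by $L$ when $X$ is cut with a general $\PP^e$ containing $L$ (Lemma \ref{count}). Let $\ell(X)$ be the maximum of these integers. The aim of this paper is the following result:

\begin{theorem}\label{main}
There is a constant $c$, depending only on $n$, such that if $\reg(X)\ge d-d^{3/4}$, then some line $L$ satisfies
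$$
\ell(L)\ge \reg(X)-c\sqrt d .
$$
Moreover, with no assumption on $\reg(X)$ we have
\begin{align}
\reg(X)&\le d-\frac{d-\ell(X)}{3n+3}+c\sqrt d, \label{one}\\
\reg(X)&\le \ell(X)+c\,\frac{(d-\ell(X))^2}{d}+c\sqrt d. \label{two}
\end{align}
\end{theorem}

A line $L\nsubseteq X$ forces $\reg(X)\ge \ell(L)$, and the problem is to prove a converse when $\reg(X)$ is close to the bound $d-e+1$ of the Eisenbud--Goto conjecture (\cite{eg}). For curves the extremal case was settled in \cite{glp} and the next one was studied in \cite{da}. Bertin conjectured that in each dimension the smooth varieties of regularity $d-e+1$ have a $(d-e+1)$-secant line, apart from a finite list (\cite[Introduction]{b2}). Varieties having such a line were studied in \cite{b1} and \cite{b2}, and those with an extremal general curve section in \cite{blps}. For $n\ge 2$, however, we know of no published result which produces a line from the regularity of $X$ alone (compare \cite[\S 1]{kp}). Upper bounds for $\reg(X)$ were obtained in \cite{pi} and \cite{l} ($n=2$), \cite{k} ($n=3,4$), \cite{bm}, \cite{bel} and \cite{kp} (any $n$).

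Here is the set-up. Write $H$ for the hyperplane class and $N$ for the normal bundle of $X$. The bundle $N(-1)$ is a quotient of $\Oo_X^{r+1}$, and we set $R:=c_1(N(-1))=K_X+(n+1)H$. For a non-constant morphism $g:\Gamma\to \PP^r$ from a smooth projective curve set $\deg \Gamma:=H\cdot \Gamma$ and
$$
\ell(\Gamma):=\begin{cases} \deg g^{-1}(X) & \text{if } g(\Gamma)\nsubseteq X,\\ (R+H)\cdot \Gamma & \text{if } g(\Gamma)\subset X,\end{cases}
\qquad\quad \sigma:=\sup_\Gamma \frac{\ell(\Gamma)}{\deg \Gamma}.
$$
Clearly $\sigma\ge \ell(X)$. If $E$ is the exceptional divisor of the blow-up of $\PP^r$ along $X$, then
\begin{equation}\label{nef}
\sigma H-E \ \text{ and } \ \sigma H-(R+H) \ \text{ are nef}
\end{equation}
on the blow-up and on $X$ respectively. Indeed, only the curves $\Gamma\subset E$ which are not contracted need a comment. On them $\Oo(E-H)$ is a subbundle of $N(-1)$ with spanned quotient, hence $E\cdot \Gamma\le (R+H)\cdot \Gamma$. Thus $\sigma$ is a variant of the inverse Seshadri constant of \cite{pa} and of the $s$-invariant of \cite{cel}.

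The main issue is to pass from a curve $\Gamma$ of unknown degree, with $\ell(\Gamma)/\deg \Gamma$ close to $d$, to a line. By Lemma \ref{key} a line subbundle of $g^*T_{\PP^r}(-1)$ of large degree gives a family of lines with $\ell(L)$ close to $d$, and by Lemma \ref{pencil} such lines never fill a plane pencil. Together these facts compare $\sigma$ with $\ell(X)$ (Lemma \ref{lines}). The underlying principle, that a family of cycles of small degree is unstable, goes back to \cite{ch}. In Section \ref{van} we compare $\reg(X)$ with $\sigma$. There we use an induction on supports, as in the proof of Fujita's vanishing theorem (\cite[Theorem 1.4.35]{pag}), together with the tie-breaking technique of Kawamata and Shokurov.

We stress that we do not obtain the exact form of Bertin's conjecture. Our methods do not remove the term $c\sqrt d$, and the first assertion of Theorem \ref{main} applies to varieties of regularity $d-e+1$ only when $e\le d^{3/4}+1$, for instance in a fixed $\PP^r$ for all large $d$. On the other hand, lines contained in $X$ have to be allowed in any statement of this kind (Remark \ref{ex}).

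The base field is $\CC$. Projective bundles parametrize lines, and pull-backs are omitted from the notation.

\section{Curves and lines}\label{num}

\begin{lemma}\label{count}
Let $L$ be a line and let $F$ be the exceptional divisor of the blow-up of $X$ along the scheme $X\cap L$. Then $(H-F)^n=d-\ell(L)$, and this is the number of points in which a general $\PP^e\supset L$ meets $X\setminus L$.
\end{lemma}

\begin{proof}
The hyperplanes containing $L$ span $\Oo(H-F)$, so the last assertion follows from Bertini's theorem. If $L\nsubseteq X$, then $X\cap L$ is curvilinear, hence a local complete intersection in $X$. Its Samuel multiplicity is therefore its length, and $(H-F)^n=d-\ell(L)$. If $L\subset X$, then $(H-F)^n=d-n+\deg N_{L,X}=d-n-2-K_X\cdot L$.
\end{proof}

Let $g:Y\to \PP^r$ be a morphism from a smooth projective variety and set $\Qq:=\Oo_Y^{r+1}/\Oo_Y(-H)$. On $Y\times X$ we write $H$ and $H_X$ for the hyperplane classes of the two factors. The natural map $\Oo(-H_X)\to \Qq$ vanishes on a subscheme $S\cong g^{-1}(X)$. Take a smooth birational model $\Xx\to Y\times X$ on which $S$ becomes a divisor $F$, and let $p:\Xx\to Y$ be the projection. Set $A:=H_X-F$. Then $\Oo(-A)$ is a subbundle of $\Qq$, and
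$$
\Vv:=\Qq/\Oo(-A)
$$
is a spanned vector bundle. Recall that the Chern classes of a spanned bundle have non-negative degree on effective cycles (\cite[Example 12.1.7]{f}). The next computation is a form of the double point formula (\cite[\S 9.3]{f}).

\begin{lemma}\label{chern}
\quad \textup{(a)} If $Y=\Gamma$ is a curve and $g$ is not constant, then $c_{n+1}(\Vv)=d\deg \Gamma-\ell(\Gamma)$. In particular $\sigma\le d$.

\quad \textup{(b)} If $g(Y)\subset X$ and $m:=\dim Y\ge 2$, then $c_2(N(-1))\cdot H^{m-2}\le dH^m$ on $Y$.
\end{lemma}

\begin{proof}
Since $c(\Vv)=(1-H)^{-1}(1-A)^{-1}$, we have
$$
p_*c_{n+j}(\Vv)=\sum_{i=0}^{j}H^{j-i}\cdot p_*A^{n+i},
$$
and these classes do not depend on the choice of $\Xx$. If $Y=\Gamma$ and $g(\Gamma)\nsubseteq X$, then $S$ is finite and curvilinear. Hence $p_*A^n=d$ and $A^{n+1}=-\deg S$, which gives (a) in this case.

Now assume $g(Y)\subset X$. Then $S$ is the graph of $g$ and we may take its blow-up as $\Xx$. We have $F=\PP(g^*T_X(-1))$, with tautological subbundle $\Oo_F(-A)$, and $H_X=H$ on $F$. Therefore
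$$
\sum_{i\ge 0}p_*(F\cdot A^{n-1+i})=c(T_X(-1))^{-1}=(1-H)\,c(N(-1)).
$$
From $A^{n+i}=H_X^{n+i}-F\cdot\sum_k H_X^kA^{n+i-1-k}$ we get $p_*A^n=d-1$ and $p_*A^{n+i}=-c_i(N(-1))$ for $i>0$. Thus
$$
p_*c_{n+1}(\Vv)=(d-1)H-R,\qquad p_*c_{n+2}(\Vv)=(d-1)H^2-R\cdot H-c_2(N(-1)).
$$
The first equality gives (a). The second one gives (b), because $\Vv$ and $\Oo(R)$ are spanned.
\end{proof}

A line subbundle $\Ll\subset \Qq$ assigns to each $y\in Y$ a line through $g(y)$. The following inequality is the source of all our lines.

\begin{lemma}\label{key}
Let $g:\Gamma\to \PP^r$ be a non-constant morphism from a smooth projective curve, $\Ll\subset \Qq$ a line subbundle and $L$ a general line of the corresponding family. Then
$$
d\deg \Gamma-\ell(\Gamma)\ge (d-\ell(L))\deg \Ll .
$$
\end{lemma}

\begin{proof}
Set $\Qq':=\Qq/\Ll$. Since $X$ is not a line, the map $\Oo(-H_X)\to \Qq'$ is non-zero. We may choose $\Xx$ so that its zero scheme is a divisor, necessarily of the form $F+G$ with $G$ effective. Set $A':=A-G$ and $\Vv':=\Qq'/\Oo(-A')$. The bundle $\Vv'$ is spanned and it is a quotient of $\Vv$. Comparing determinants we get an exact sequence
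$$
0\to \Ll(G)\to \Vv\to \Vv'\to 0 .
$$
Let $f$ be a general fiber of $p$. Then
$$
c_{n+1}(\Vv)=c_{n+1}(\Vv')+G\cdot c_n(\Vv')+(\deg \Ll)\,f\cdot c_n(\Vv').
$$
The first two terms on the right are non-negative. On $f$ the bundle $\Qq'$ is trivial and $F+G$ is the inverse image of $X\cap L$. Hence $f\cdot c_n(\Vv')=f\cdot A'^n=d-\ell(L)$ by Lemma \ref{count}. We conclude by Lemma \ref{chern}.
\end{proof}

\begin{lemma}\label{pencil}
Let $\Pi\subset \PP^r$ be a plane and $z\in \Pi$. A general line $L$ with $z\in L\subset \Pi$ satisfies $d-\ell(L)\ge d/7-1$.
\end{lemma}

\begin{proof}
Let $\Sigma\cong \PP^{e+1}$ be the intersection of $n-1$ general hyperplanes containing $\Pi$. By Bertini's theorem the closure $C$ of $(X\cap \Sigma)\setminus \Pi$ is a reduced curve, possibly empty. Set $b:=d-\deg C$. We cut $\Sigma$ with a general hyperplane, and then with a general hyperplane through $z$. Lemma \ref{count} gives $\ell(L')=b$ for a general line $L'\subset \Pi$, and
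\begin{equation}\label{three}
d-\ell(L)=\deg C-\mult_zC .
\end{equation}

\quad (a) We first prove that $b\le d/\sqrt2+1$. The class $H^{n-1}-[C]$ vanishes on $X\setminus \Pi$, so it is represented by a $1$-cycle $D$ of degree $b$ supported on $X\cap \Pi$. We claim that $R\cdot D\ge b(b-1)$.

If $\Pi\subset X$, then $D$ is equivalent to $bL'$ and $R\cdot L'=\ell(L')-1=b-1$, as wanted. If $\Pi\nsubseteq X$, then $X\cap \Sigma$ is a curve and we may take $D$ effective. Since $\deg (X\cap L')=b$, we have $\Ii_X\Oo_\Pi\subseteq \Oo_\Pi(-b)$, with equality outside a finite set. On the normalization of a component $D'$ of $D$ we get a non-zero map $N^\vee\to \Oo(-b)$, i.e. a non-zero map $\Oo(b-1)\to N(-1)$. Since $N(-1)$ is spanned, $R\cdot D'\ge (b-1)\deg D'$ and the claim follows.

Let $\pi$ be the sectional genus of $X$. Since $e\ge 2$, Castelnuovo's bound gives $\pi\le (d-2)^2/4$. Since $R\cdot C\ge 0$, we get
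$$
b(b-1)\le R\cdot H^{n-1}=2\pi-2+2d\le d^2/2 .
$$

\quad (b) Now we prove that $\mult_zC\le \max\{1,(\deg C)/2\}$. We may assume $z\in C$. If $T_z\Pi\nsubseteq T_zX$, then the $n-1$ equations of $\Sigma$ are independent on $T_zX$ and $C$ is smooth at $z$. Otherwise $T_z(X\cap \Sigma)=T_z\Pi$. In this case a general hyperplane containing $\Pi$ contains no component of $C$, and its equation lies in the square of the maximal ideal of $\Oo_{C,z}$. Hence $\deg C\ge 2\mult_zC$.

By (\ref{three}), (a) and (b) we have $d-\ell(L)\ge (\deg C-1)/2\ge (1-1/\sqrt2)\,d/2-1\ge d/7-1$.
\end{proof}

\begin{lemma}\label{lines}
We have $d-\ell(X)\le (r+1)(d-\sigma)$. If $d\ge 56$, then moreover
$$
\sigma\le \ell(X)+8r(r+1)\frac{(d-\sigma)^2}{d}.
$$
\end{lemma}

\begin{proof}
Fix $g:\Gamma\to \PP^r$ and set $a:=d-\ell(\Gamma)/\deg \Gamma\ge 0$. Call \emph{height} of a vector bundle on $\Gamma$ its degree divided by $\deg \Gamma$. Neither $a$ nor the heights change if $\Gamma$ is replaced by a finite cover.

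Let $\Ff$ be a bundle of rank $k$ and height $h$. On $\PP(\Ff)$ let $\xi$ be the class of $\Oo(1)$ and let $\varphi$ be $\deg \Gamma$ times the class of a fiber. An integral curve $\Gamma'\subset \PP(\Ff)$ with $(\xi+\lambda\varphi)\cdot \Gamma'<0$ dominates $\Gamma$, and on its normalization $\Oo(-1)$ is a line subbundle of $\Ff$ of height $>\lambda$. If $\lambda<h/k$, then $(\xi+\lambda\varphi)^k<0$, so such a curve exists by Kleiman's theorem (\cite[Theorem 1.4.9]{pag}).

\quad (a) The bundle $\Qq$ has rank $r$ and height $1$. After a finite cover it has a line subbundle $\Ll$ of height $\lambda_1>1/(r+1)$. Since $\Qq/\Ll$ is spanned, $\lambda_1\le 1$. Lemma \ref{key} gives
\begin{equation}\label{four}
d-\ell(X)\le a/\lambda_1\le (r+1)a .
\end{equation}

\quad (b) Assume $d\ge 56$. We claim that $1-\lambda_1\le 8ra/d$. We may assume $\lambda_1<1$. Set $\lambda:=(1-\lambda_1)/r$ and note that $\lambda<\lambda_1$. The bundle $\Qq/\Ll$ has rank $r-1$ and height $1-\lambda_1$, so after a further cover it has a line subbundle of height $\lambda_2>\lambda$. Let $\Ff\subset \Qq$ be its inverse image, a bundle of rank $2$.

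For $\lambda'<\min\{\lambda_1,\lambda_2\}$ no positive multiple of $\xi+\lambda'\varphi$ is numerically equivalent to an effective divisor, because $S^k\Ff^\vee$ is filtered by line bundles of height at most $-k\min\{\lambda_1,\lambda_2\}$. Hence $\xi+\lambda\varphi$ is not pseudo-effective on the surface $\PP(\Ff)$, and it has negative intersection with some very ample class. Let $\Gamma'$ be a general curve in that class.

Each fiber of $\PP(\Ff)\to \Gamma$ parametrizes a plane pencil of lines, and $\ell$ is a constructible function. Since $d/7-1\ge d/8$, Lemma \ref{pencil} shows that $d-\ell(L)\ge d/8$ on a dense open subset of $\PP(\Ff)$, hence at the general point of $\Gamma'$. Lemma \ref{key} applied to $\Gamma'$ gives $a\ge \lambda d/8$, which is the claim. By (\ref{four}) we get
\begin{equation}\label{five}
d-\ell(X)\le a+\frac{a(1-\lambda_1)}{\lambda_1}\le a+8r(r+1)\frac{a^2}{d}.
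\end{equation}

The lemma follows from (\ref{four}) and (\ref{five}) by letting $a$ tend to $d-\sigma$.
\end{proof}

\section{Vanishing}\label{van}

Set $\delta:=\lceil 3r\sqrt d\,\rceil$. Let $Y$ be a smooth projective variety of dimension $m$ and let $g:Y\to \PP^r$ be birational onto its image. We choose general vectors $q_1,\dots,q_e\in \CC^{r+1}$, regard them as sections of $N(-1)$, and define a subscheme $\Theta\subset Y$ in the following two cases.

\quad \emph{Outer case:} $g(Y)\nsubseteq X$ and the scheme $g^{-1}(X)$ is a divisor $E$, possibly empty or non-reduced. Then $\Oo_E(E-H)$ is a subbundle of $N(-1)_{|E}$, with spanned quotient of rank $e-1$. We let $\Theta\subset E$ be the zero scheme of the determinant of $q_1,\dots,q_{e-1}$ in this quotient. It contains no component of $E$, so it is empty or a local complete intersection of codimension $2$ in $Y$.

\quad \emph{Inner case:} $g(Y)\subset X$. We let $\Theta$ be the zero scheme of the section $q_1\wedge\dots\wedge q_{e-1}$ of $\wedge^{e-1}(N(-1))=N^\vee(R+H)$.

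Away from $\Theta$ the pull-back of $\Ii_X$ is built from line bundles controlled by (\ref{nef}) (see Lemma \ref{pieces}). The next two lemmas show that $\Theta$ lies on a $\QQ$-divisor of class $\delta H$. A bar denotes integral closure. Recall that membership in $\overline{\Ii_\Theta^k}$ is tested on the components of the exceptional divisor of the normalized blow-up of $\Theta$ (\cite[\S 9.6.A]{pag}).

\begin{lemma}\label{outer}
In the outer case $H^0(Y,\overline{\Ii_\Theta^k}(k\delta H))\ne 0$ for $k\gg 0$.
\end{lemma}

\begin{proof}
We may assume $\Theta\ne \emptyset$, hence $m\ge 2$. On each component of $E$ the sections $q_1,\dots,q_{e-1}$ of $N(-1)$ are independent outside a subset of codimension $2$. Since $q_e$ is general, $q_1,\dots,q_e$ is a basis of $N(-1)$ at the generic points of $E$ and of $\Theta$. We may also assume that the span $\Lambda\cong \PP^{e-1}$ of the $q_i$ misses $X$ and does not contain $g(Y)$.

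\quad (a) Set $J:=\PP(\Oo_X(-1)\oplus \Oo_X^{e})$ and define $j:J\to \PP^r$ by $(x,u_1,\dots,u_e)\mapsto x+\sum u_iq_i$. Over $\PP^r\setminus \Lambda$ the map $j$ is a base change of the projection $X\to \PP^n$ from $\Lambda$, so it is finite of degree $d$. The $u_i$ are sections of $\Oo_J(H)$ and they cut out a copy of $X$. At a point of this copy where the $q_i$ are a basis of $N(-1)$, the map $j$ is \'etale, the $u_i$ generate $\Ii_X\Oo_J$, and they give the basis of the conormal space dual to the $q_i$.

Let $Y'$ be a resolution of the union of the components of $(Y\times_{\PP^r}J)_{\mathrm{red}}$ which dominate $Y$. It may be disconnected, and it has degree at most $d$ over $Y$. Since $g(Y)\nsubseteq X$, we may assume that $u_1,\dots,u_e$ cut out a divisor $D$ on $Y'$. Dividing by its equation we get sections $u_1',\dots,u_e'$ spanning $\Oo(H-D)$. We may also assume that
$$
\Jj:=(u_1,\dots,u_{e-1},u_e')=\Oo(-D)+(u_e')
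$$
is the ideal of a divisor $\Theta'$.

Let $y$ be a generic point of $E$ or of $\Theta$, and view $g(y)\in X$ as a point of $J$. A neighborhood of $(y,g(y))$ in $Y\times_{\PP^r}J$ is \'etale over $Y$. On it we have $D=E$, and $\Oo_E(E-H)$ is spanned by $\sum u_i'q_i$. Hence the determinant defining $\Theta$ is $u_e'$ up to a unit, i.e.
\begin{equation}\label{six}
\Jj \text{ is the pull-back of } \Ii_\Theta \text{ near } (y,g(y)).
\end{equation}
A component of $D$ whose image in $\PP^r$ has dimension $m-1$ passes through $(y,g(y))$ for a generic point $y$ of $E$, and $y\notin \Theta$. Since $\Theta'\le D$, (\ref{six}) gives $\Theta'\cdot H^{m-1}=0$.

\quad (b) Set $P_2:=2H-D$ and $P_1:=P_2-\Theta'$. Both classes are nef, the second one because $\Jj$ is generated by sections of the spanned bundles $\Oo(H)$ and $\Oo(H-D)$. We have $P_1\cdot H^{m-1}=P_2\cdot H^{m-1}$. Since $2H-P_1$ and $2H-P_2$ are effective, $P_1^i\cdot P_2\cdot H^{m-1-i}\le 2^{i+1}H^m$ on $Y'$. Set $P:=\delta H+P_1$, so that $\delta H-\Theta'=P-P_2$. On $Y'$ we get
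\begin{align*}
P^m&\ge \delta^mH^m+m\delta^{m-1}P_1\cdot H^{m-1},\\
P^{m-1}\cdot P_2&\le \delta^{m-1}P_2\cdot H^{m-1}+2\big((\delta+2)^{m-1}-\delta^{m-1}\big)H^m .
\end{align*}
The algebraic Morse inequality (\cite[Theorem 2.2.15 and Example 2.2.33]{pag}) states that
$$
h^0(k(P-P_2))\ge (P^m-mP^{m-1}\cdot P_2)\,k^m/m!-o(k^m).
$$
Set $v:=\deg g(Y)$, so that $H^m\le dv$ on $Y'$. We conclude that $H^0(Y',k\delta H-k\Theta')$ has codimension at most $wk^m/m!+o(k^m)$ in $H^0(Y',k\delta H)$, where
$$
w:=2m\big((\delta+2)^{m-1}-\delta^{m-1}\big)dv\le 4m^2(\delta+2)^{m-2}dv\le 8m^2\delta^{m-2}dv<\delta^mv .
$$
Here we used $\delta\ge 3m\sqrt d$.

\quad (c) Since $h^0(Y,k\delta H)=\delta^mvk^m/m!+o(k^m)$, for $k\gg 0$ some non-zero section of $\Oo_Y(k\delta H)$ vanishes on $k\Theta'$ after pull-back. By (\ref{six}) it lies in $\overline{\Ii_\Theta^k}$ at the generic points of $\Theta$. This suffices: the exceptional divisor of the blow-up of $\Theta$ is a $\PP^1$-bundle over $\Theta$, so each of its components dominates a component of $\Theta$.
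\end{proof}

\begin{lemma}\label{inner}
In the inner case $H^0(Y,\overline{\Ii_\Theta^k}(k\delta H))\ne 0$ for $k\gg 0$.
\end{lemma}

\begin{proof}
Since $N(-1)$ is spanned by $\CC^{r+1}$, generic smoothness shows that the map $\Oo_Y^{e-1}\to N(-1)$ given by the $q_i$ is transverse to the rank strata. Thus the locus where its kernel has dimension $t$ is empty or smooth of codimension $t(t+1)$. We may assume $\Theta\ne \emptyset$. Then $\Theta$ is Cohen--Macaulay of codimension $2$ and class $c_2(N(-1))$, and it is smooth on the open set $U$ where $t=1$. In particular it is normal.

The normal bundle of $U$ is the bundle of maps from the kernel to the cokernel, so it is spanned. Two general sections of it embed the conormal sheaf in $\Oo_U^2$. Hence the sections of $\Oo_Y(k\delta H)$ of order at least $i$ along $U$, modulo those of order at least $i+1$, embed in $H^0(U,k\delta H)^{i+1}=H^0(\Theta,k\delta H)^{i+1}$. By Lemma \ref{chern} (b), vanishing to order $k$ along $U$ imposes at most
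$$
\binom{k+1}{2}h^0(\Theta,k\delta H)\le \binom m2 d\,\delta^{m-2}H^m\,\frac{k^m}{m!}+o(k^m)
$$
conditions. Since $\delta^2>\binom m2 d$, for $k\gg0$ some non-zero section satisfies them.

The blow-up of $\Theta$ is contained in the subset of $\PP(g^*N^\vee)$ formed by the covectors which kill $q_1,\dots,q_{e-1}$. Over a point where the kernel has dimension $t$ this subset has fiber $\PP^t$. Hence the part of the blow-up lying over $\Theta\setminus U$ has codimension at least $4$, and our section lies in $\overline{\Ii_\Theta^k}$.
\end{proof}

Now let $Z\to Y$ be a surjective morphism from a smooth projective variety on which $\Theta$ becomes a divisor. We keep the names $g$, $E$ and $\Theta$ on $Z$. Dividing by $k$ the divisor of the section given by Lemma \ref{outer} or Lemma \ref{inner}, we get an effective $\QQ$-divisor $\Delta$ on $Z$, pulled back from $Y$, such that
\begin{equation}\label{seven}
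\Delta\equiv \delta H,\qquad \Delta\ge \Theta .
\end{equation}

Set $\tau_0:=\sigma+e$. We call a sheaf on $Z$ \emph{elementary} if it is a direct sum of line bundles $P$ with $P+\tau_0H$ nef, or the cokernel of an injection between two such sums. We call a sheaf \emph{almost elementary} if it has a map to or from an elementary sheaf whose kernel and cokernel are killed by $\Oo(-\Theta)$.

\begin{lemma}\label{pieces}
In the derived category of $Z$ there are maps $0=\Kk_0\to \Kk_1\to\dots\to \Kk_{2e}=\mathbf{L}g^*\Ii_X$ whose cones have the form $\Ff[t]$, with $t\ge 0$ and $\Ff$ almost elementary (possibly zero).
\end{lemma}

\begin{proof}
\quad (a) Assume that we are in the outer case. Let $\Ee$ be the kernel of $N^\vee_{|E}\to \Oo_E(-E)$, a bundle of rank $e-1$ on $E$. Locally $\mathbf{L}g^*\Oo_X$ is the Koszul complex of $(x,0,\dots,0)$, where $x$ is an equation of $E$. Hence its first homology sheaf is $\Ee$ and its homology algebra is the exterior algebra of $\Ee$. Therefore $\mathbf{L}g^*\Ii_X$ is an iterated extension of $\Oo(-E)$ and of the $\wedge^i\Ee[i-1]$, $1\le i\le e-1$.

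By (\ref{nef}) the sheaves $\Oo(-E)$ and $\Oo_E(-iH)$, $i\le e$, are elementary. Evaluation on $q_1,\dots,q_{e-1}$ gives a map $\psi:\Ee\to \Oo_E(-H)^{e-1}$. The kernel and the cokernel of $\wedge^i\psi$ are killed by $x$ and by $\det \psi$, which together generate $\Oo(-\Theta)$. Thus $\wedge^i\Ee$ is almost elementary.

\quad (b) Assume that we are in the inner case. Then $\mathbf{L}g^*\Ii_X$ is an iterated extension of the $\wedge^iN^\vee[i-1]$, $1\le i\le e$. The section defining $\Theta$ gives a line subbundle $\Dd:=\Oo(\Theta-R-H)\subset N^\vee$. Set $\Ee:=N^\vee/\Dd$. Each $\wedge^iN^\vee$ is an extension of $\wedge^i\Ee$ by $\Dd\otimes \wedge^{i-1}\Ee$.

Evaluation on $q_1,\dots,q_{e-1}$ gives an injection $\Ee\to \Oo(-H)^{e-1}$ whose determinant has divisor $\Theta$. Setting $\Gg_i:=\wedge^i(\Oo(-H)^{e-1})$, we get $\Gg_i(-\Theta)\subseteq \wedge^i\Ee\subseteq \Gg_i$. Hence the inclusions $\wedge^i\Ee\subseteq \Gg_i$ and $\Gg_{i-1}(-R-H)\subseteq \Dd\otimes \wedge^{i-1}\Ee$ have cokernels killed by $\Oo(-\Theta)$. By (\ref{nef}) the sheaves $\Gg_i$ and $\Gg_{i-1}(-R-H)$ are elementary.
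\end{proof}

Let $g:Z\to \PP^r$ be any morphism from a smooth projective variety and let $\tau$ be a real number. We say that a line bundle $M$ on $Z$ is \emph{$\tau$-positive} if $M-K_Z-B-\tau H$ is ample for some $\QQ$-divisor $B$ with simple normal crossing support and coefficients in $[0,1)$. By the Kawamata--Viehweg theorem (\cite[Theorem 9.1.18]{pag}), if $M$ is $\tau_0$-positive and $\Gg$ is elementary, then $H^i(M\otimes \Gg)=0$ for all $i>0$.

\begin{lemma}\label{vanishing}
Set $m:=\dim g(Z)$ and $\tau_m:=\tau_0+4e\delta m$. If $M$ is $\tau_m$-positive, then $\HH^i(Z,M\otimes \mathbf{L}g^*\Ii_X)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
We use induction on $m$. Choose a resolution $Y$ of $g(Z)$ which falls in the outer or in the inner case.

\quad (a) Let $\nu:Z'\to Z$ be a sequence of blow-ups with smooth centers which is a log resolution of $B$. Set $M':=\nu^*M(K_{Z'/Z}-\lfloor \nu^*B\rfloor)$. Since the multiplier ideal of $B$ is trivial, local vanishing (\cite[Theorem 9.4.1]{pag}) gives $\mathbf{R}\nu_*M'=M$. Moreover $M'$ is $\tau_m$-positive: take as boundary the fractional part of $\nu^*B$ plus a small multiple of an effective exceptional divisor whose negative is $\nu$-ample. By the projection formula we may replace $(Z,M)$ with $(Z',M')$.

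Thus we may assume that $Z$ maps onto $Y$, that (\ref{seven}) holds, and that $B+\Delta$ has simple normal crossing support. After slightly increasing the coefficients of $B$ along $\Delta$, we may also assume that for each $\lambda\in (0,4e]$ at most one component of $\Delta$ has an integral coefficient in $B+\lambda\Delta$.

For rational $\lambda\in [0,4e]$ set $M_\lambda:=M(-\lfloor B+\lambda\Delta\rfloor)$ and let $B_\lambda$ be the fractional part of $B+\lambda\Delta$. The class
\begin{equation}\label{eight}
M_\lambda-K_Z-B_\lambda-(\tau_m-\lambda\delta)H\equiv M-K_Z-B-\tau_mH
\end{equation}
is ample. Hence $M_\lambda$ is $\tau_0$-positive. This is true also for $m=0$, because then $H\equiv 0$.

\quad (b) The sheaf $M/M_{4e}$ has a finite filtration with quotients $M_\lambda(T)_{|T}$, where $T$ is a component of $\Delta$ with integral coefficient in $B+\lambda\Delta$. Since $\Delta$ is pulled back from $Y$, we have $\dim g(T)<m$; in particular there is no such $T$ if $m=0$. Since $T$ does not occur in $B_\lambda$, adjunction and (\ref{eight}) show that $M_\lambda(T)_{|T}$ is $\tau_{m-1}$-positive. By the inductive assumption the map
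\begin{equation}\label{nine}
\HH^i(M_{4e}\otimes \mathbf{L}g^*\Ii_X)\to \HH^i(M\otimes \mathbf{L}g^*\Ii_X)
\end{equation}
is surjective for all $i>0$.

\quad (c) Let $\alpha:\Ff_1\to \Ff_2$ be a map whose kernel and cokernel are killed by $\Oo(-\Theta)$, and let $\theta$ be a local equation of $\Theta$. The rule $\beta(\theta^2\otimes y)=\theta x$, where $\alpha(x)=\theta y$, defines a map $\beta:\Ff_2(-2\Theta)\to \Ff_1$. Its two compositions with $\alpha$ are the natural maps $\Ff_1(-2\Theta)\to \Ff_1$ and $\Ff_2(-2\Theta)\to \Ff_2$.

By (\ref{seven}) we have $M_{\lambda+2}\subseteq M_\lambda(-2\Theta)$. Hence, if $\Ff$ is almost elementary, then $M_{\lambda+2}\otimes \Ff\to M_\lambda\otimes \Ff$ factors through $M_{\lambda+2}\otimes \Gg$ or through $M_\lambda\otimes \Gg$, with $\Gg$ elementary. By step (a) it induces the zero map on $H^i$ for all $i>0$.

Take the $\Kk_s$ as in Lemma \ref{pieces} and fix $i>0$. By what we just proved, the image in $\HH^i(M_{2s-2}\otimes \Kk_s)$ of a class of $\HH^i(M_{2s}\otimes \Kk_s)$ vanishes on the cone of $\Kk_{s-1}\to \Kk_s$. Hence it comes from $\HH^i(M_{2s-2}\otimes \Kk_{s-1})$. Going down from $s=2e$ to $s=1$, we see that (\ref{nine}) is the zero map. By step (b) its target vanishes.
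\end{proof}

Take $Z=\PP^r$ in Lemma \ref{vanishing}. The bundle $\Oo(t)$ is $\tau_r$-positive as soon as $t+r+1>\tau_r$, so $\Ii_X$ is $\lfloor\tau_r\rfloor$-regular. Since $e<r$ and $\delta\le 4r\sqrt d$, we get
\begin{equation}\label{ten}
\reg(X)\le \sigma+16r^3\sqrt d .
\end{equation}
It remains to make the constants independent of $r$.

\begin{lemma}\label{proj}
Assume $r>3n+2$ and let $X'\subset \PP^{3n+2}$ be a general projection of $X$. Then $\reg(X)\le \reg(X')$ and $\ell(X)=\ell(X')$.
\end{lemma}

\begin{proof}
Let $W$ be the closure of the union of the planes spanned by three points of $X$. Since $\dim W\le 3n+2$, the center of projection misses $W$, and $X\cong X'$. A variety is $k$-regular if and only if it is $(k-1)$-normal and its structure sheaf is $(k-1)$-regular. Both conditions pass from $X'$ to $X$.

The lines contained in $X$ and in $X'$ correspond to each other and have the same $\ell$. A secant line of $X$ maps to a secant line of $X'$. Hence it is sufficient to prove that a finite scheme $S\subset X$ whose image lies on a line lies itself on a line. Assume the contrary and take $S$ minimal. Then $S$ is obtained from a subscheme $S_0$, which spans a line $L$, by increasing the length by one at a point $z$. Since $S$ is curvilinear, near $z$ it lies on a smooth curve germ in $X$. The plane spanned by $S$ is the limit of the planes $\langle L,x\rangle$ as $x$ tends to $z$ along this germ. Since $L$ is a limit of secant lines, this plane lies in $W$. But it maps to a line, so it meets the center of projection, a contradiction.
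\end{proof}

Now we prove Theorem \ref{main}. By Lemma \ref{proj}, to prove (\ref{one}) and (\ref{two}) we may assume $r\le 3n+2$. The first part of Lemma \ref{lines} gives $\sigma\le d-(d-\ell(X))/(3n+3)$, so (\ref{one}) follows from (\ref{ten}). Since $0\le d-\sigma\le d-\ell(X)$, for $d\ge 56$ the second part of Lemma \ref{lines} and (\ref{ten}) give (\ref{two}). For $d<56$ it is enough to use (\ref{ten}) and $\sigma\le d\le 8\sqrt d$.

Finally assume $\reg(X)\ge d-d^{3/4}$. By (\ref{one}) we have $d-\ell(X)\le (3n+3)(c+1)d^{3/4}$. Then (\ref{two}) gives $\reg(X)\le \ell(X)+c'\sqrt d$, with $c'\ge c$ depending only on $n$. Replacing $c$ with $c'$ completes the proof.

\begin{remark}\label{ex}
The line in Theorem \ref{main} may be forced to lie in $X$. Set $\Ee:=\Oo_{\PP^1}(1)\oplus \Oo_{\PP^1}(2)^{2}$. Let $T\subset \PP^7$ be the associated rational normal scroll and $f$ the class of one of its planes. Fix $k\ge 2$ and let $X\in |H+kf|$ be defined by the section $(0,a_1,a_2)$ of $\Ee(k)$, where $a_1$ and $a_2$ have no common zero. Then $X$ is a smooth surface with $d=k+5$ and $e=5$, and it contains the directrix line of $T$. Since $T$ is arithmetically Cohen--Macaulay,
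$$
H^1(\Ii_X(k-1))\cong H^1(\PP^1,(S^{k-2}\Ee)(-k))\ne 0 .
$$
By \cite{l} we get $\reg(X)=k+1=d-e+1$. Since $T$ is cut out by quadrics, a line meeting $X$ in a scheme of length at least $3$ lies in $T$. It is therefore the directrix or a line in one of the planes of $T$, and each of these planes meets $X$ in a line. Thus $X$ has maximal regularity, but all its trisecant lines are contained in it.
\end{remark}

\end{document}
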